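\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\Pol{\mathrm{Pol}}
\def\cU{\mathcal{U}}
\def\cZ{\mathcal{Z}}
\def\be{\boldsymbol e}
\def\bv{\boldsymbol v}

\begin{document}

\title{On the classification of tight Euclidean designs in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all tight Euclidean $t$-designs in $\RR^2$, on any number of concentric circles, for every even $t\ge6$ and every $t\equiv3\pmod4$ with $t\ge15$. They correspond to unitary weighted Hankel matrices, which fall into four explicit families. One family is parametrized by elliptic curves. It gives, for each of these $t$, a three-parameter family of non-similar tight designs, although the design equations are heavily overdetermined for large $t$. As an application, M\"oller's lower bound for cubature formulas is not attained for the Gegenbauer weights on the disk or for the Gaussian weight in any degree $t\ge8$ with $t\not\equiv1\pmod4$.
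\end{abstract}

\maketitle

\section{Introduction}

Euclidean designs were defined by Neumaier and Seidel \cite{NS} in 1988. They extend the spherical designs of Delsarte, Goethals and Seidel \cite{DGS} to weighted sets on several concentric spheres, and they include every positive cubature formula for a rotation invariant integral. For a polynomial $f$ on $\RR^n$, let $f^\circ(r)$ be its mean value over the sphere of radius $r$ centered at $0$.

\begin{definition}
A finite set $X\subset\RR^n$ with a positive weight function $w$ is a \emph{Euclidean $t$-design} if
\[
\sum_{z\in X}w(z)f(z)=\sum_{z\in X}w(z)f^\circ(\|z\|)
\]
for every polynomial $f$ of degree at most $t$.
\end{definition}

Let $S$ be the union of the spheres centered at $0$ which meet $X$. Write $\Pol_e(S)$ for the restrictions to $S$ of the polynomials of degree at most $e$, and $\Pol^*_e(S)$ for those having the parity of $e$. A $2e$-design has at least $\dim\Pol_e(S)$ points. An antipodal $(2e+1)$-design has at least $\dim\Pol_e^*(S)$ classes $\{z,-z\}$ (see \cite{M,DS}).

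\begin{definition}
A Euclidean $2e$-design is \emph{tight} if $|X|=\dim\Pol_e(S)=\dim\Pol_e(\RR^n)$. An antipodal Euclidean $(2e+1)$-design with $w(z)=w(-z)$ is \emph{tight} if the number of its classes $\{z,-z\}$ is $\dim\Pol^*_e(S)=\dim\Pol^*_e(\RR^n)$.
\end{definition}

Nontrivial tight designs were at first conjectured not to exist \cite{NS,DS}. Bannai and Bannai \cite{BB} found a tight $4$-design in $\RR^2$. Bajnok \cite{Baj} then built a tight $t$-design in $\RR^2$ for every $t$ from regular polygons, and raised the problem of classifying all the others. Bannai, Bannai, Hirao and Sawa \cite{BBHS1} proved that in the plane there are no others on at most $[t/4]+1$ circles (see also \cite{VC}). This covers all planar tight designs containing the origin. On more circles new designs do appear: Bannai, Bannai and Suprijanto \cite{BBS} obtained them for $t\le5$ by deforming the polygons with the implicit function theorem. Classifications are known for $t=2$ \cite{BBS}, for $t=3$ \cite{Et1}, and for $t=5$ in $\RR^2$ \cite{Et2}. The method of \cite{BBS} is limited to small $t$, because a tight $2e$-design in $\RR^2$ has $3(e+1)(e+2)/2$ unknowns subject to $2e(e+1)$ equations.

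In this paper we solve the classification problem in the plane, with no assumption on the number of circles, for all even $t\ge6$ and all $t\equiv3\pmod4$ with $t\ge15$. In Section 2 we show that these designs are encoded by unitary weighted Hankel matrices. In Section 3 we give four families of such matrices and state our main result, Theorem \ref{main}, which says that there are no others. The designs with a rotational symmetry are described by trigonometric functions. The remaining ones depend on a bounded number of parameters, and for every such $t$ they include a three-parameter family described by elliptic functions. The proof is in Section 4. In Section 5 we apply the result to cubature on the disk and for the Gaussian weight.

Several ingredients have classical sources. Quadratic equations for Hankel matrices were used to characterize minimal cubature formulas by Schmid \cite{Sch}, and commuting multiplication operators by Xu \cite{Xu}. The point here is a choice of coordinates in which these equations express unitarity and can be solved. Equation (\ref{E}) below is a finite difference analogue of Calogero's functional equation (see \cite{BC}). Formula (\ref{dualell}) is a form of Frobenius' inversion of the elliptic Cauchy matrix \cite{F}, and (\ref{Ly}) is the recurrence of Lyness \cite{Ly}.

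\section{Basic facts on tight designs in $\RR^2$}

Identify $\RR^2$ with $\CC$. Then $(X,w)$ is a $t$-design if and only if
\begin{equation}\label{mom}
\sum_{z\in X}w(z)|z|^{2j}z^L=0\qquad(L\ge1,\ j\ge0,\ 2j+L\le t).
\end{equation}
We transfer the problem to the cylinder $\{(u,\zeta):u\in\RR,\ |\zeta|=1\}$. For a weighted subset $Y$ of the cylinder, $\langle f\rangle$ denotes the weighted sum of $f$ over $Y$.

\begin{definition}
A \emph{cylindrical design of order $M$} is a set $Y$ of $M(M+1)$ points of the cylinder, with positive weights of sum $1$, such that $u$ takes at least $M$ values on $Y$ and
\[
\langle u^k\zeta^L\rangle=0\qquad(L\ge1,\ k\ge0,\ k+L\le2M-1).
\]
\end{definition}

\begin{proposition}\label{cyl}
Up to a constant factor in the weights, the following hold.
\begin{itemize}
\item[(1)] Tight $(2M-2)$-designs in $\RR^2\setminus\{0\}$ correspond bijectively to the cylindrical designs of order $M$ which are invariant under $(u,\zeta)\mapsto(-u,-\zeta)$ and avoid $u=0$. Here $z=\zeta/u$ and $w(z)=u^{2M-2}w(u,\zeta)$.
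\item[(2)] Tight $(4M-1)$-designs in $\RR^2$ correspond bijectively to the cylindrical designs of order $M$ on which $u>0$. Here $z^2=\zeta/u$ and $w(z)=u^{2M-1}w(u,\zeta)$.
\end{itemize}
\end{proposition}

\begin{proof}
In (1), the sum (\ref{mom}) is a multiple of $\langle u^{2M-2-2j-L}\zeta^L\rangle$, and the moments with $k+L$ odd vanish by symmetry. In (2), the sum (\ref{mom}) vanishes for odd $L$, and for $L=2l$ it is a multiple of $\langle u^{2M-1-j-l}\zeta^l\rangle$. Tightness means $M(M+1)/2$ points on at least $M/2$ circles in (1), and $2M(M+1)$ nonzero points on at least $M$ circles in (2).
\end{proof}

\begin{definition}
A \emph{pair} $(W,h)$ of order $M$ consists of real numbers $W_1,\dots,W_{M-1}>0$, $W_M=0$, and complex numbers $h_1,\dots,h_{2M}$. Put $\pi_m=W_1\cdots W_{m-1}$ and
\[
H=\big(\sqrt{\pi_i\pi_j}\,h_{i+j}\big)_{1\le i,j\le M},\qquad
\gamma=\big(\sqrt{\pi_i}\,h_i\big)_{1\le i\le M}.
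\]
The pair is \emph{admissible} if $H$ is unitary and $H\bar\gamma=\gamma$.
\end{definition}

Let $a_m=\sqrt{W_m}$. Let $N$ be the matrix whose only nonzero entries are $N_{m,m+1}=a_m$, and let $\be$ be the first unit vector. The Hankel form of $H$ and $\gamma$ is equivalent to the symmetry of $H$ and of
\[
B=HN+\gamma\be^{\mathsf T}=\big(\sqrt{\pi_i\pi_j}\,h_{i+j-1}\big).
\]
Let $D=\mathrm{diag}(d_1,\dots,d_M)$ be real. Take an orthonormal basis $E_{m,l}$ $(1\le m\le M,\ -m<l\le m)$ of $\CC^{M(M+1)}$, and form the columns $E^+=(E_{m,m})_m$ and $E^-=(E_{m,1-m})_m$. Define two operators by
\begin{equation}\label{ops}
\begin{gathered}
\cZ E_{m,l}=E_{m,l+1}\quad(l<m),\qquad \cZ E^+=HE^-,\\
\cU E_{m,l}=a_mE_{m+1,l}+d_mE_{m,l}+G_{m,l},
\end{gathered}
\end{equation}
where $G_{m,m}=(BE^-)_m$, $G_{m,1-m}=(\bar BE^+)_m$, and $G_{m,l}=a_{m-1}E_{m-1,l}$ for the other $l$.

\begin{theorem}\label{dict}
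Cylindrical designs of order $M$ correspond bijectively to triples $(W,h,D)$, where $(W,h)$ is admissible and $D$ is a real diagonal matrix commuting with $H$. The design is the joint spectrum of $(\cU,\cZ)$, weighted by the spectral measure of $E_{M,0}$.
\end{theorem}

\begin{proof}
The operator $\cU$ is self-adjoint because $B$ is symmetric, and $\cZ$ is unitary exactly when $H$ is. Suppose that $H\bar H=I$. For $l<m$, the relation $\cU\cZ E_{m,l}=\cZ\cU E_{m,l}$ reads $G_{m,l+1}=\cZ G_{m,l}$. This is automatic for $m\ge2$, since row $m$ of $B$ is $a_{m-1}$ times row $m-1$ of $H$. For $m=1$ it says $H\bar\gamma=\gamma$. Using $H\bar B=N+H\bar\gamma\be^{\mathsf T}$ we also get
\[
(\cZ\cU-\cU\cZ)E^+=(DH-HD)E^-+(\gamma-H\bar\gamma)E_{1,1}.
\]
So the conditions on the triple say precisely that $\cZ$ is unitary and commutes with $\cU$.

Let $Y$ be a cylindrical design. For $1\le m\le M$, let $P_m(u)$ be its orthonormal polynomial of degree $M-m$, with positive leading coefficient. The recurrence
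\begin{equation}\label{rec}
uP_m=a_mP_{m+1}+d_mP_m+a_{m-1}P_{m-1}\qquad(a_M=0,\ a_0=1)
\end{equation}
defines $W_m=a_m^2$, the matrix $D$, and a polynomial $P_0$ orthogonal to $P_1,\dots,P_M$. Put
\begin{equation}\label{hdef}
h_L=\langle u^{2M-L}\zeta^L\rangle/\pi_M .
\end{equation}
The leading coefficient of $P_m$ is $\sqrt{\pi_m/\pi_M}$, where $\pi_0=1$. Hence $\langle P_iP_j\zeta^L\rangle$ is $0$ for $0<|L|<i+j$, and is $\sqrt{\pi_i\pi_j}\,h_L$ for $L=i+j$. It follows that the $M(M+1)$ functions $E_{m,l}=P_m(u)\zeta^l$ form an orthonormal basis of $L^2(Y)$, and that multiplication by $\zeta$ and by $u$ is given by (\ref{ops}). So the triple has the required properties.

Conversely, given such a triple, define $P_m$ by (\ref{rec}) and $P_M=1$. Descending induction on $m$ gives $E_{m,l}=P_m(\cU)\cZ^lE_{M,0}$. Thus $E_{M,0}$ is cyclic, and its spectral measure has $M(M+1)$ atoms. For this measure the $P_m$ are orthonormal, and $\langle P_iP_j\zeta^L\rangle=0$ for $0<L<i+j$. For fixed $L$ these products $P_iP_j$ have all degrees from $0$ to $2M-1-L$. So we have a cylindrical design, and its triple is the given one.
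\end{proof}

By (\ref{rec}) and (\ref{hdef}), the map $(u,\zeta)\mapsto(-u,-\zeta)$ fixes $(W,h)$ and changes the sign of $D$. Hence the invariance in Proposition \ref{cyl} (1) means $D=0$. A translation of $u$ adds a scalar to $D$, and a rotation $\zeta\mapsto\lambda\zeta$ multiplies $h_L$ by $\lambda^L$.

\begin{proposition}\label{fe}
Every admissible pair satisfies
\begin{equation}\label{E}
(W_i-W_j)h_{i+j+1}=h_{i+1}h_j-h_ih_{j+1}\qquad(1\le i\ne j\le M).
\end{equation}
If a pair satisfies (\ref{E}) and $H$ is invertible, then there is a unique sequence $h'$ with
\begin{equation}\label{dual}
\sum_{k=1}^M\pi_kh_{i+k}h'_{j+k}=
\begin{cases}\delta_{ij}/\pi_i,&1\le j\le M,\\ h_i,&j=0,\end{cases}
\end{equation}
for $1\le i\le M$. It also satisfies (\ref{E}), and $(W,h)$ is admissible if and only if $h'=\bar h$.
\end{proposition}

\begin{proof}
Equation (\ref{E}) says that $NH+\gamma\be^{\mathsf T}H$ is symmetric. Put $H'=H^{-1}$ and $\gamma'=H^{-1}\gamma$. Multiplying by $H'$ on both sides, we see that (\ref{E}) holds if and only if $H'N+\gamma'\be^{\mathsf T}$ is symmetric, that is, if and only if $H'$ and $\gamma'$ come from a sequence $h'$. For an admissible pair they come from $\bar h$. Finally, the roles of $h$ and $h'$ are symmetric.
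\end{proof}

We refer to (\ref{E}) as $\mathrm E(i,j)$, and call $h'$ the \emph{dual} of $h$. Replacing $h_L$ by $C^Lh_L$ preserves (\ref{E}) and replaces $h'_L$ by $C^{-L}h'_L$. We say that $W$ is \emph{derived from} $b_1,\dots,b_{M+1}$ if $W_m=(b_{m+1}-b_m)-(b_{M+1}-b_M)$. In that case (\ref{E}) says that
\begin{equation}\label{E2}
h_ih_j-(b_i+b_j)h_{i+j}\ \text{ depends only on } i+j
\end{equation}
for $i,j\le M+1$ and $i+j\le2M$.

\section{The four families of tight designs}

Throughout, $C$ is a nonzero complex number.

\begin{example}[periodic pairs]\label{per}
Let $T\ge2$ divide $M$ or $M+1$, with quotient $r$. Choose $\omega>0$, positive numbers $W_1,\dots,W_{T-2}$ with $W_i=W_{T-1-i}$, and a real $\varphi$ with
\[
0<|\sin r\varphi|<|\sin j\varphi|\qquad(1\le j<r).
\]
If $r=1$, take $\varphi=\pi/4$. Put $W_{jT+i}=W_i$ for $1\le i\le T-2$, and
\[
W_{jT-1}=\omega+\kappa\cot j\varphi,\qquad W_{jT}=\omega-\kappa\cot j\varphi,\qquad
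h_{jT}=\frac{\kappa\,C^{jT}}{\sin j\varphi},
\]
where $\kappa=\pm\omega\tan r\varphi$ is chosen to make $W_M=0$. All other $h_L$ are $0$. The modulus of $C$ is fixed by requiring the first row of $H$ to be a unit vector.
\end{example}

For $0<|q|<1$ put
\[
\theta(z)=(1-z)\prod_{k\ge1}\frac{(1-q^kz)(1-q^k/z)}{(1-q^k)^2},\quad
\psi(z)=-\frac{z\theta'(z)}{\theta(z)},\quad
F(z,x)=\frac{\theta(zx)}{\theta(z)\theta(x)} .
\]

\begin{example}[elliptic pairs]\label{ell}
Let $q$ be real, let $c\neq0$ be purely imaginary, and let $|s|^2=q^\epsilon$ with $\epsilon\in\{0,1\}$. Let $x\in\CC^*$, and assume that none of $x,s,s^2,\dots,s^{2M}$ lies in $q^\ZZ$. Put
\[
b_L=c\,\psi(s^L),\qquad h_L=c\,C^LF(s^L,x),\qquad
\kappa=\frac{c\,s^M\theta(s)}{\theta(s^M)\theta(s^{M+1})}.
\]
As we shall see, the sequence derived from $b$ is
\begin{equation}\label{Well}
W_m=\kappa\,\frac{\theta(s^{m-M})\,\theta(s^{m+M+1})}{\theta(s^m)\,\theta(s^{m+1})}.
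\end{equation}
We require $W_1,\dots,W_{M-1}>0$ and
\begin{equation}\label{real}
xs^{M(M+1)/2}\in\RR,\qquad \kappa|C|^2=\big(\bar xs^{M(M+1)/2}\big)^\epsilon .
\end{equation}
\end{example}

\begin{example}[degenerate elliptic pairs]\label{deg}
Let $\eta\in[0,1)$ be a rational number whose denominator $T\ge1$ divides $M$ or $M+1$. Let $\mu,\tau\in\CC^*$ and $c=\mu(1-\tau)$. Put
\[
g_j=\frac{\mu\tau^j}{1+\tau+\dots+\tau^{j-1}},
\]
assumed finite for $jT\le2M$, and put $g_y=0$ for $y\notin\ZZ$. Let $\xi\in\CC$, with $\xi\ne0,c$ if $T\ge2$, and let $x=1-c/\xi$. Put
\[
b_L=c[\eta L]+g_{L/T},\qquad h_L=C^Lx^{-[\eta L]}(\xi+g_{L/T}).
\]
Define $h'$ by the same formula with $\xi'$, $x'=1-c/\xi'$ and $C'$, where $xx'=\tau^{-M(M+1)/T}$ and
\[
c\,CC'=\begin{cases}
(\tau^{-M}-1)(1-\tau^{M+1})/(1-\tau),&T=1,\\
\tau^{-\eta Tr^2}(\tau^{-r}-1),&T\ge2,\ M=rT,\\
\tau^{-\eta Tr^2}(\tau^{r}-1),&T\ge2,\ M+1=rT.
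\end{cases}
\]
If $\tau=1$ or $\xi\in\{0,c\}$, then $\xi'$ and $C'$ are defined by continuity. We require that the derived sequence has $W_1,\dots,W_{M-1}>0$, that $\xi'$ is finite, and that $h'=\bar h$.
\end{example}

\begin{example}[Hessenberg pairs]\label{hes}
Let $0<W_1<W_2=\dots=W_{M-1}$, let $\alpha=W_2-W_1$, and let $|C|^2=1/\alpha$. Put
\[
h_1=C(\xi+\alpha),\qquad h_L=C^L\xi\quad(2\le L\le M+1),\qquad h_{M+2}=-C^{M+2}\xi\alpha/W_1,
\]
and $h_L=0$ for $L>M+2$. The modulus of $\xi\in\CC$ is fixed by requiring the first row of $H$ to be a unit vector.
\end{example}

We can now state the main theorem.

\begin{theorem}\label{main}
Let $M\ge4$. The admissible pairs of order $M$ are exactly those in Examples \ref{per}--\ref{hes}. Hence, through Proposition \ref{cyl} and the operators (\ref{ops}):
\begin{itemize}
\item[(1)] The tight Euclidean $(2M-2)$-designs in $\RR^2\setminus\{0\}$ are exactly those given by one of these pairs with $D=0$ and $\cU$ invertible.
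\item[(2)] The tight Euclidean $(4M-1)$-designs in $\RR^2$ are exactly those given by one of these pairs and a real diagonal $D$ for which $\cU$ is positive definite. Here $d_i$ depends only on $\pm i$ modulo $T$ in Example \ref{per}, and $D$ is scalar in the other three examples.
\end{itemize}
\end{theorem}

In (2), positive definiteness can always be achieved by adding a scalar to $D$. In the next statement the symmetry $z\mapsto-z$ is disregarded when $t$ is odd.

\begin{corollary}\label{cor}
Let $t=2M-2$ or $t=4M-1$, where $M\ge4$.
\begin{itemize}
\item[(1)] A tight $t$-design in $\RR^2\setminus\{0\}$ has a rotational symmetry if and only if its pair is periodic.
\item[(2)] There is a three-parameter family of non-similar tight $t$-designs in $\RR^2$ without rotational symmetry.
\end{itemize}
\end{corollary}

\section{Proof of Theorem \ref{main}}

In step (1) we show that, for sequences of the four given shapes, the requirements stated in the examples are equivalent to admissibility. In steps (2)--(6) we show that every admissible pair has one of these shapes.

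\medskip\noindent
{\bf (1) Admissibility of the examples.}

\emph{Elliptic pairs.} For the moment let all parameters be complex. We have $\theta(qz)=\theta(1/z)=-\theta(z)/z$. Hence
\begin{equation}\label{quasi}
\begin{gathered}
\psi(qz)=\psi(z)+1,\qquad\psi(1/z)=-1-\psi(z),\\
F(qz,x)=x^{-1}F(z,x),\qquad F(1/z,1/x)=-F(z,x).
\end{gathered}
\end{equation}
The addition theorem for the Weierstrass zeta function \cite[Ch.~XX]{WW} reads
\[
1+\psi(x)+\psi(y)+\psi(z)-\psi(xyz)=\frac{F(y,x)F(z,x)}{F(yz,x)} .
\]
With $(y,z)=(s^i,s^j)$ it gives (\ref{E2}). With $(x,y,z)=(s^{m+1},s^{-m},s^M)$ it gives (\ref{Well}). We claim that the dual of $h$ is
\begin{equation}\label{dualell}
h'_L=c\,C'^LF(s^L,x'),\qquad xx'=s^{-M(M+1)},\qquad \kappa CC'=1 .
\end{equation}
Let $f(z)=\prod_{k=1}^M\theta(s^kz)/\big(z\theta(s^k/z)\big)$. Then $f(1)=1$, $f(1/z)=1/f(z)$ and $f(qz)=s^{-M(M+1)}f(z)$. The numbers $R_k=\lim_{z\to s^k}(1-z/s^k)f(z)$ satisfy $R_1=-c/\kappa$ and $R_{k+1}/R_k=W_k/\kappa$, so $\pi_k=-\kappa^kR_k/c$. The function $F(s^iz,x)F(s^jz,x')f(z)$ is invariant under $z\mapsto qz$. Its poles are simple. They lie among $s,\dots,s^M$, together with $s^{-i}$ if $j=i$, and $1$ if $j=0$. The residue theorem on $\CC^*/q^\ZZ$ gives
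\[
\sum_{k=1}^MR_kF(s^{i+k},x)F(s^{j+k},x')=
\begin{cases}\delta_{ij}/R_i,&j\ge1,\\-F(s^i,x),&j=0,\end{cases}
\]
which is (\ref{dual}). If $x'\in q^\ZZ$, then $H$ is singular, because the dual is unbounded nearby.

As functions of $x$, the ratios $h_2/h_1^2$ and $h_3/h_1^3$ are elliptic, with a single pole at $1/s$ of order $2$ and $3$ respectively. So they determine $x$ modulo $q^\ZZ$. For $q,c,s$ as in Example \ref{ell}, (\ref{quasi}) gives $\bar h_L=c(\bar C\bar x^{-\epsilon})^LF(s^L,1/\bar x)$. Therefore $h'=\bar h$ if and only if $x'=q^{-n}/\bar x$ and $C's^n=\bar C\bar x^{-\epsilon}$ for some integer $n$. Absolute values force $n=\epsilon M(M+1)/2$, and the two conditions become (\ref{real}).

\emph{Degenerate pairs.} In the formulas above, put $s^T=q^{\eta T}\tau$ and let $q\to0$, with $c,x,\tau$ fixed and generic. By (\ref{quasi}), $b$ and $h$ tend to the sequences of Example \ref{deg}, with $\xi=c/(1-x)$. Let $n=\eta M(M+1)$. In (\ref{dualell}) we may replace $x'$ by $q^nx'=\tau^{-M(M+1)/T}/x$ if we replace $C'$ by $s^n/(\kappa C)$. The formula $\theta(q^kz)=(-z)^{-k}q^{-k(k-1)/2}\theta(z)$ shows that $cs^n/\kappa$ tends to the value given for $cCC'$ in the example. Thus (\ref{E2}) and (\ref{dual}) hold for generic parameters, and hence for all parameters by continuity. If $\xi'=\infty$, then $H$ is singular as before.

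\emph{Periodic pairs.} The only nontrivial instances of (\ref{E}) have $\{i,j\}=\{kT-1,lT\}$, and these are the addition formula for the cotangent. Take $C=1$. Up to positive diagonal factors and a permutation, $H$ splits into blocks $(\kappa/\sin(k+l-1)\varphi)_{k,l}$ and $(\kappa/\sin(k+l)\varphi)_{k,l}$. They are invertible by Cauchy's formula
\[
\det\Big(\frac1{\sin(x_k+x_l)}\Big)=\frac{\prod_{k<l}\sin^2(x_k-x_l)}{\prod_{k,l}\sin(x_k+x_l)} .
\]
So $h'$ exists, is real, and is supported on the multiples of $T$. Such a solution of (\ref{E}) is determined by its $T$-th term, whence $h'_{jT}=\lambda^jh_{jT}$ for a real $\lambda$. By Cauchy's formula, the last entry of the inverse of an $r\times r$ block of the first kind has the same sign as the last entry of the block. This means $\lambda^{2r-1}>0$. So the pair is admissible exactly when $|C|^{2T}=\lambda$. The norm of the first row increases with $|C|$, so this is the value prescribed in the example.

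\emph{Hessenberg pairs.} Here allow any real $\alpha\neq0$ and any $C,\xi\ne0$. Put $\hat\pi_k=\pi_k|C|^{2k}$, $\hat h_L=h_L/C^L$ and $\rho=\alpha/W_1$. Admissibility means that (\ref{dual}) holds for $\hat\pi$, $\hat h$ and the conjugate of $\hat h$. Rows $1$ and $M$ are orthogonal if and only if $\hat\pi_1=\rho\hat\pi_2$, that is, $\alpha|C|^2=1$. Then $\hat\pi_1+\dots+\hat\pi_k=\rho\hat\pi_{k+1}$ for all $k<M$. Hence all rows are orthogonal, with the same squared norm $|\xi|^2\rho(1+\rho)\hat\pi_2\hat\pi_M$. The case $j=0$ of (\ref{dual}) follows from the case $j=1$, since $\hat h_k=\hat h_{k+1}+\alpha\delta_{k1}$ for $k\le M$.

\medskip\noindent
{\bf (2) The case $h_1=h_2=0$.}

From now on $(W,h)$ is admissible, $M\ge4$, and $\bv_i=(h_i,h_{i+1})$. We use three simple facts.
\begin{itemize}
\item[(a)] If $W_i=W_j$ or $h_{i+j+1}=0$, then $\bv_i$ and $\bv_j$ are parallel. If $W_i\ne W_j$, then $\mathrm E(i,j)$ determines $h_{i+j+1}$ from earlier terms. Taking $j=M$, this applies to all of $h_{M+2},\dots,h_{2M}$.
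\item[(b)] $\bv_M\ne0$, since otherwise the last row of $H$ vanishes by (a).
\item[(c)] If $h_2=\dots=h_M=0$ or $h_{M+2}=\dots=h_{2M}=0$, then both hold, since a triangular unitary matrix is diagonal.
\end{itemize}

\begin{lemma}\label{Lper}
If $T\ge2$, $h_T\ne0$, and $h_L=0$ whenever $T\nmid L$, then the pair is periodic.
\end{lemma}

\begin{proof}
By (b), $T$ divides $M$ or $M+1$. Let $r$ be the quotient and put $y_j=h_{jT}$. Equation $\mathrm E(kT-1,lT)$ reads $y_ky_l=(W_{kT-1}-W_{lT})y_{k+l}$, so no $y_j$ vanishes. The other equations with $T\mid i+j+1$ give $W_i=W_j$. This finishes the case $r=1$.

Let $r\ge2$, and put $\omega=(W_{T-1}+W_T)/2$ and $g_k=W_{kT-1}-\omega$. Comparing $(k,1)$ with $(1,k)$ gives $W_{kT}=\omega-g_k$. So $y_ky_l=(g_k+g_l)y_{k+l}$. Computing $y_ky_1^2/y_{k+2}$ in two ways, we find
\[
g_{k+1}=\frac{g_1g_k-K}{g_1+g_k}\quad(k<r),\qquad K=g_1^2-2g_1g_2 .
\]
If $K\le0$, then all $g_k$ have the same sign. Since $y_k\bar y_{k+1}=|y_{k+1}|^2(g_1+g_k)/y_1$, rows $1$ and $T+1$ of $H$ are then not orthogonal. So $K=\kappa^2>0$, and $g_k=\kappa\cot k\varphi$ with $\varphi$ real. The inequalities $|g_k|<\omega=|g_r|$ for $k<r$ give the condition on $\varphi$. Finally, $y_1$ determines all $y_j$.
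\end{proof}

Suppose that $h_1=h_2=0$, and let $T\ge3$ be the least index with $h_T\ne0$. We show that Lemma \ref{Lper} applies. If not, let $n$ be the least index with $h_n\ne0$ and $T\nmid n$. If $n>M+1$, then $\mathrm E(n-M-1,M)$ gives $h_n=0$. So $n\le M+1$.

A product $h_ih_j$ with $i+j<n+T$ vanishes unless $T$ divides both $i$ and $j$. Hence
\begin{equation}\label{refl}
W_i=W_{n-1-i}\qquad(1\le i\le n-2).
\end{equation}
Also $\mathrm E(T-1,kT)$ shows inductively that $h_{kT}\neq0$ for $kT<n+T$. The equations with $i+j+1=kT$ then give
\begin{equation}\label{perd}
W_i=W_{i\bmod T}\qquad(i\le\min(n,M),\ i\not\equiv0,-1\bmod T).
\end{equation}
There are four cases, and each is contradictory.
\begin{itemize}
\item $n\le M$, $n\not\equiv-1$. Then $W_n=W_{n-T}=W_{T-1}$ by (\ref{perd}) and (\ref{refl}), and $\mathrm E(T-1,n)$ gives $h_Th_n=0$.
\item $n\le M$, $n\equiv-1$. Then $h_{n-1}=0$ and $W_{n-1}=W_{n-1-T}=W_T$, and $\mathrm E(n-1,T)$ gives $h_nh_T=0$.
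\item $n=M+1$, $T\nmid M$. Then (\ref{perd}) gives $W_M>0$.
\item $n=M+1$, $T\mid M$. By $\mathrm E(1,M)$ we have $h_{M+2}=0$. So $h_M,h_{M+1}$ are the only consecutive nonzero terms among $h_2,\dots,h_{M+2}$, and rows $1$ and $2$ of $H$ are not orthogonal.
\end{itemize}

\medskip\noindent
{\bf (3) An equation for $W$ alone.}

In the rest of the proof we assume $\bv_1\ne0$.

\begin{lemma}\label{Lzero}
We have $\bv_i\ne0$ for all $i\le M+2$. If $h_2=0$, then $h_3,\dots,h_{M+2}$ are all nonzero.
\end{lemma}

\begin{proof}
Equation $\mathrm E(m,1)$ is $(W_m-W_1)h_{m+2}=h_1h_{m+1}-h_2h_m$. If $h_2\ne0$, it shows that $\bv_{m+1}=0$ implies $\bv_m=0$. So $\bv_i\ne0$ for $i\le M+1$.

If $h_2=0$, let $k\geq 3$ be least with $h_k\ne0$. Then $k\le M+1$, and the same equation shows that $h_k,\dots,h_{M+2}$ are nonzero. By (c), $k\le M$. Suppose that $k\ge4$. Then $\bv_2=0$, so $W_{k-2}=W_2=W_{k-1}$ by (\ref{E}). But $\mathrm E(k-2,1)$ and $\mathrm E(k-1,1)$ give $W_{k-2}=W_1\ne W_{k-1}$. Thus $k=3$.

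Finally, suppose that $\bv_{M+2}=0$. By (a), $\bv_i$ is parallel to $\bv_{M+1-i}$ and to $\bv_{M+2-i}$ for $2\le i\le M$. So $\bv_1,\dots,\bv_M$ are all parallel, and $h_{M+2}=\dots=h_{2M}=0$. Now (c) gives $\bv_2=0$, which we have excluded.
\end{proof}

\begin{lemma}\label{LF}
Let $W$ be derived from $b$. For $j+k\le M$ we have
\begin{equation}\label{F}
(W_1-W_j)(b_{j+2}+b_k)+(W_j-W_k)(b_{j+k+1}+b_1)+(W_k-W_1)(b_{k+2}+b_j)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\sum$ denote the cyclic sum over $(i,j,k)$, where $i=1$. The identity $\sum\det(\bv_i,\bv_j)\bv_k=0$ and (\ref{E}) give $\sum(W_i-W_j)h_{i+j+1}h_{k+l}=0$ for $l=0,1$. By (\ref{E2}) and $\sum(W_i-W_j)=0$, this becomes
\[
h_{j+k+2+l}\sum(W_i-W_j)(b_{i+j+1}+b_{k+l})=0 .
\]
The last sum does not depend on $l$, since $\sum(W_i-W_j)W_k=0$. Now use $\bv_{j+k+2}\ne0$.
\end{proof}

The case $j=2$ of (\ref{F}) is
\begin{equation}\label{Ly}
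(W_k-W_2)(W_{k+2}-W_2)=(W_2-W_1)(W_{k+1}-W_3)\qquad(1\le k\le M-2).
\end{equation}
For $j,k\ge2$, the coefficient of $W_{j+k}$ in (\ref{F}) is $W_j-W_k$. Hence:
\begin{itemize}
\item[(d)] $W_m$ is determined by $W_1,\dots,W_{m-1}$, unless $W_2,\dots,W_{m-2}$ is a palindrome.
\end{itemize}

By a \emph{model} we mean a sequence $\tilde W_m=b_{m+1}-b_m+\text{const}$, with $b$ as in Example \ref{ell} or \ref{deg}, where the conditions involving $M$ are dropped and $\tau=0$ is allowed. Let $n\le\infty$ be the first index at which $b_n$ is infinite. For generic parameters no $h_L$ vanishes, so the proof of Lemma \ref{LF} applies. By continuity, every model satisfies (\ref{F}) for $j+k\le n-2$. If $n<\infty$, then $b_i+b_{n-i}$ is constant, so $\tilde W_1,\dots,\tilde W_{n-2}$ is a palindrome. Since $W_M$ differs from all earlier terms, we get:
\begin{itemize}
\item[(e)] If $W_m=\tilde W_m$ for all $m\le M$, then $n>2M$. If moreover the model is degenerate with $T\le M+1$, then $T$ divides $M$ or $M+1$.
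\end{itemize}
Indeed, otherwise $W_M=W_{n-1-M}$ or $W_M=W_{M\bmod T}$.

Put $\alpha=W_2-W_1$, $\beta=W_3-W_1$ and $\delta=W_4-W_1$.

\medskip\noindent
{\bf (4) The case where $W_1,W_2,W_3$ are distinct.}

First, $W_k\ne W_2$ for $3\le k\le M-2$. Otherwise (\ref{Ly}) at $k$, $k-1$, $k-2$ gives in turn $W_{k+1}=W_3$, $W_{k-1}=W_1$ and $\alpha\beta=0$. So (\ref{Ly}) determines $W$ from $W_1,\dots,W_4$. By (a), applied to $\mathrm E(2,1)$, $\mathrm E(3,1)$ and $\mathrm E(k,2)$, the sequence $h$ is determined by $W$ and $h_1,h_2,h_3$.

Suppose that a model agrees with $W_1,\dots,W_4$. Then $n\ge6$, and the model agrees with $W$ up to the index $\min(M,n-2)$. If $n\le M+1$, we would have $W_{n-3}=W_2$, which we have excluded. So it agrees with all of $W$, and (e) applies. It therefore suffices to match $W_1,\dots,W_4$ and $h_1,h_2,h_3$. We use
\begin{equation}\label{low}
\begin{aligned}
\alpha h_4&=h_1h_3-h_2^2,&\beta h_5&=h_1h_4-h_2h_3,\\
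\delta h_6&=h_1h_5-h_2h_4,&\qquad(\beta-\alpha)h_6&=h_2h_4-h_3^2 .
\end{aligned}
\end{equation}

\emph{Suppose that $\delta\ne0$ and $\delta\ne\alpha-\beta$.} Put
\[
k=\frac{\beta(\beta-\alpha+\delta)}{\alpha-\beta},\qquad l=\frac{\alpha\beta\delta}{\beta-\alpha}.
\]
The real cubic $y^2+(k-\alpha)xy+kly=x^3+lx^2$ has the smooth point $P=(0,0)$. Let $x_m$ be the abscissa of $mP$, and let $\lambda_m$ be the slope of the line through $P$ and $mP$. Then $\lambda_1=0$, $x_2=-l$, and
\[
x_mx_{m+1}=-kl\lambda_m,\qquad\lambda_{m-1}+\lambda_m=\alpha-k-kl/x_m .
\]
These give $(\lambda_2,\lambda_3,\lambda_4)=(\alpha,\beta,\delta)$. By the addition theorem, $\lambda_m=b_{m+1}-b_m+\text{const}$, where $b_m$ is the value of the Weierstrass zeta function at $m$ times the parameter of $P$. If the cubic is smooth, write it as $\CC^*/q^\ZZ$ by means of its real period. Then, up to an affine function of $m$, we have $b_m=c\psi(s^m)$ with $q,c,s$ as in Example \ref{ell}. If it has a node or a cusp, we have $b_m=c\tau^m/(1-\tau^m)$ or $b_m=\mu/m$. This is Example \ref{deg} with $T=1$.

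Eliminating $h_4,h_5,h_6$ from (\ref{low}) shows that $(h_1:h_2:h_3)$ lies on a curve in the weighted projective plane $\mathbb P(1,2,3)$. Modulo $h_1$, its equation is $\alpha\delta h_3^2+(\beta-\alpha+\delta)h_2^3=0$, so it is irreducible. The first three terms of the sequence $h$ in the example define a nonconstant map to this curve from $\CC^*/q^\ZZ$ (the parameter $x$) or from $\mathbb P^1$ (the parameter $\xi$). This map is onto. The excluded value $x=1$ or $\xi=\infty$ goes to $(1:0:0)$, which Lemma \ref{Lzero} rules out. So $h$ has the required shape.

\emph{Suppose that $\delta=\alpha-\beta$.} Take $\eta=1/2$, and choose $\tau,\mu$ with $\tau/(1+\tau)^2=\beta/\alpha$ and $\mu=-\alpha/(1+\tau)$. This model agrees with $W_1,\dots,W_4$. By (\ref{low}), $h_1h_5=h_3^2$. If $h_1=0$, then $h_3=0$. The solution $(-1)^Lh_L$ then has the same first three terms as $h$, so it equals $h$, and Lemma \ref{Lper} applies with $T=2$. If $h_1\ne0$, then $\rho=h_3/h_1\ne0$, for otherwise $h_3=h_5=h_4=0$. Put $\xi=h_2/\rho-\mu\tau$. The first two equations of (\ref{low}), with $h_5=\rho^2h_1$, give $h_1^2=\rho\,\xi(\xi-c)$. With $C=h_1/\xi$, the terms $h_1,h_2,h_3$ are those of Example \ref{deg}.

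\emph{Suppose that $\delta=0$.} Take $\eta=1/3$, $\mu=\alpha$ and $\tau=-\beta/\alpha$. This model agrees with $W_1,\dots,W_4$, and $\bv_4$ is parallel to $\bv_1$. Hence $h_2\ne0$ by Lemma \ref{Lzero}, and $h_1\ne0$ by the first equation of (\ref{low}). After dividing $h_L$ by a suitable $C^L$, we have $h_1=h_2=\xi$ and $h_4=h_5=\xi/x$ for some $\xi,x\neq0$. Now (\ref{low}) gives $h_3=\xi+\mu/x=(\xi+\mu\tau)/x$. So $x=1-c/\xi$, and we are in Example \ref{deg}.

\medskip\noindent
{\bf (5) The case $W_1\ne W_2=W_3$.}

By (\ref{Ly}), $W_2=\dots=W_{M-1}$. So $\bv_2,\dots,\bv_{M-1}$ are parallel and nonzero. This means $h_L=C^L\xi\ne0$ for $2\le L\le M$. The equations $\mathrm E(2,1)$, $\mathrm E(M-1,1)$ and $\mathrm E(i,M)$ give the remaining terms of Example \ref{hes}.

\medskip\noindent
{\bf (6) The case $W_1=W_2$ or $W_1=W_3$.}

For $0<\eta<1$ put $\varepsilon_i=\varepsilon_i(\eta)=[(i+1)\eta]-[i\eta]$. If $\eta$ has denominator $T$, then $\varepsilon_1,\dots,\varepsilon_{T-2}$ is a palindrome. We need two more standard properties of these Sturmian words.

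\begin{lemma}\label{Lword}
Let $k$ be the first index with $\varepsilon_k\ne\varepsilon_1$.
\begin{itemize}
\item[(1)] Among any $k$ consecutive terms, at most one differs from $\varepsilon_1$.
\item[(2)] If $k\le m-2$ and $\varepsilon_2,\dots,\varepsilon_{m-2}$ is a palindrome, then there is an $\eta'$ with denominator $m+1$ such that $\varepsilon_i(\eta')=\varepsilon_i$ for $1\le i\le m-1$.
\end{itemize}
\end{lemma}

\begin{proof}
A sum of $k$ consecutive terms is $[k\eta]$ or $[k\eta]+1$, and $[k\eta]=(k-1)\varepsilon_1$. This gives (1). In (2) we have $\varepsilon_{m-k}\ne\varepsilon_1$, so $\varepsilon_{m-1}=\varepsilon_1$ by (1). Hence, with $L=m+1$, the sum $[i\eta]+[(L-i)\eta]$ has a constant value $a-1$ for $0<i<L$. Put $\eta'=a/L$. Either $[i\eta]\ge[i\eta']$ for all these $i$, or $[i\eta]\le\lceil i\eta'\rceil-1$ for all of them. Adding the inequalities for $i$ and $L-i$ shows that they are equalities and that $i\eta'\notin\ZZ$.
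\end{proof}

Call $T$ \emph{good} if $4\le T\le M+1$ and
\[
W_i=\omega+c\,\varepsilon_i(\eta)\qquad(1\le i\le T-2)
\]
for some real $\omega,c$ and some $\eta$ with denominator $T$. If $W_1=W_2$, then $4$ is good, with $\eta=1/4$. If $W_1=W_3$, then $5$ is good, with $\eta=2/5$. Let $T$ be the largest good number, and put $\mu=W_{T-1}-\omega$. We distinguish two situations.
\begin{itemize}
\item[(A)] $W_1=\dots=W_{T-2}$. Take $\eta=1/T$. Then $\mu\ne0$, by maximality if $T\le M$ and by $W_M=0$ if $T=M+1$. If $T\le M$, define $\tau$ by $W_T=\omega-\mu\tau$ and put $c=\mu(1-\tau)$. If $T=M+1$, we choose $\tau$ later.
\item[(B)] $W_1,\dots,W_{T-2}$ are not all equal. Replacing $(\omega,c,\eta)$ by $(\omega+c,-c,1-\eta)$ if necessary, we may assume $\mu\ne0$. Define $\tau$ by $c=\mu(1-\tau)$.
\end{itemize}
The model with these parameters is
\[
\tilde W_{jT-1}=\omega+c+g_j,\qquad\tilde W_{jT}=\omega-g_j,\qquad\tilde W_i=\omega+c\varepsilon_i\ \text{ otherwise}.
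\]

\emph{Determination of $W$.} We claim that $W=\tilde W$. In (A) with $T=M+1$ this holds for any $\tau$, so leave that case aside. Then $\tau$ is real. The two sequences agree up to the index $T$: in (A) by definition, and in (B) by (d), since $W_1,\dots,W_{T-2}$ and $W_2,\dots,W_{T-2}$ cannot both be palindromes. (If $T=M+1$, agreement is meant up to $M$.)

Suppose that $\tau=0$. Then $\tilde W_i=\omega+c\varepsilon_i$ for all $i$, and both values occur before the index $M$. So $W$ and $\tilde W$ first differ at some $m$ with $T<m\le M$. By (d) and Lemma \ref{Lword} (2), $m+1$ is good, a contradiction.

Thus $\tau\ne0$, and $g_j$ and $c+g_j$ are nonzero. Hence the terms $\tilde W_{jT-1}$ and $\tilde W_{jT}$ differ from both $\omega$ and $\omega+c$. If $m>T$ and $\tilde W_2,\dots,\tilde W_{m-2}$ is a palindrome, these terms must be matched with each other. This forces $m+1=(j+1)T$ and $c+g_1=-g_j$, that is, $1+\tau+\dots+\tau^j=0$, and so $\tau=-1$.

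If $\tau=-1$ and $T\le M$, then $n=2T\le2M$, and by (d) $W$ agrees with $\tilde W$ up to $\min(M,2T-2)$. By (e), $2T-1\le M$. Since $W_{T-1}=W_T\ne W_1$, equation (\ref{F}) with $(j,k)=(T-1,T)$ gives $W_{T+1}=W_T$, which is false. So no such palindrome occurs for $T<m\le M$, and (d) proves the claim. It also follows from (a) that every $h_L$ with $L\ge T+2$ is determined by the earlier terms. It remains to match $h_1,\dots,h_{T+1}$.

\emph{Determination of $h$ in (A).} The vectors $\bv_1,\dots,\bv_{T-2}$ are parallel and nonzero. After dividing by $C^L$, we have $h_1=\dots=h_{T-1}=\xi\ne0$. The equations $\mathrm E(T-1,1)$ and $\mathrm E(T-1,2)$ give $\mu h_{T+1}=\mu h_{T+2}=\xi(h_T-\xi)$. By Lemma \ref{Lzero} we can write $h_{T+1}=h_{T+2}=\xi/x$, and then $h_T=\xi+\mu/x$. If $T\le M$, then $\mathrm E(T,1)$ gives $\xi(1-x)=\mu(1-\tau)$. If $T=M+1$, we define $\tau$ by this relation. In both cases $h$ has the shape of Example \ref{deg}.

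In the last case we must still exclude $\tau=0$. It would give $h_L=\xi$ for $L\le M$ and $h_L=\xi/x\ne\xi$ for $L>M$. The sequences $(h_{1+k})_{k\le M}$ and $(h_{2+k})_{k\le M}$ would differ in exactly one place. So rows $1$ and $2$ of $H$ could not both be orthogonal to row $M$, which has no zero entry.

\emph{Determination of $h$ in (B).} Since $\bv_{T-2}$ is parallel to $\bv_1$, Lemma \ref{Lzero} gives $h_2\ne0$. If $h_1=0$, then $h_{T-2}=0$, and $\mathrm E(T-1,1)$ and $\mathrm E(T-2,2)$ give $W_{T-1}=W_2$, which is false. So $h_1h_2\ne0$. By Lemma \ref{Lword} (1), each of $h_1,\dots,h_{T-1}$ is a coordinate of a vector $\bv_i$ parallel to $\bv_1$, so it is nonzero. By (a), $h_{i+1}/h_i$ depends only on $\varepsilon_i$ for $i\le T-2$. Thus
\[
h_L=C^Lx^{-[\eta L]}\xi\qquad(L\le T-1)
\]
for some nonzero $C,x,\xi$. With $k$ as in Lemma \ref{Lword}, $\mathrm E(k,1)$ gives $x=1-c/\xi$. Since $W_2,\dots,W_{T-2}$ is not a palindrome, $h_{T+1}$ is determined by $h_1,\dots,h_{T-1}$. Then $\mathrm E(T-1,1)$ determines $h_T$. So $h$ has the shape of Example \ref{deg}.

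This completes the list of admissible pairs. Finally, $DH=HD$ means that $d_i=d_j$ whenever $h_{i+j}\ne0$. For periodic pairs this is the condition in the theorem. In Examples \ref{ell} and \ref{deg} at most one $h_L$ vanishes, and in Example \ref{hes} the first row of $H$ has no zero entry. In these cases $D$ is scalar. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
The rotation $\zeta\mapsto\lambda\zeta$ preserves the design if and only if $\lambda^L=1$ whenever $h_L\ne0$. This gives (1).

For (2), take $s=e^{2\pi i\varphi}$ in Example \ref{ell}, with
\[
\frac1{M+2}<\varphi<\frac1M,\qquad\varphi\ne\frac1{M+1}.
\]
Each $\theta(s^j)$ is a positive multiple of $-ie^{\pi ij\varphi}\sin\pi j\varphi$. Hence we can choose $c$ so that $\kappa=1$, and then (\ref{Well}) gives $W_m>0$ for $m<M$. Take $C=1$. There remain three real parameters, $q$, $\varphi$ and $y=xs^{M(M+1)/2}$. They are locally determined by the similarity class, since $(\alpha:\beta:\delta)$ determines the cubic and the point $P$ of step (4), and $(h_1:h_2:h_3)$ then determines $x$. This settles the case of odd $t$.

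For even $t$ we need $\cU$ to be invertible when $D=0$, on some open set of parameters. Fix $q$ and $y$ with $|y|\notin|q|^\ZZ$. Let $T$ be the odd one of $M$ and $M+1$, and let $\varphi\to1/T$. Then $c\to0$, and the pair tends to an admissible pair with $h_L=0$ for $T\nmid L$. On every cylindrical design, (\ref{ops}) gives $P_0(u)=\sum_j\gamma_jP_j(u)\zeta^{-j}$. If $M$ is even, the limit has $\gamma=0$, so $P_0(u)=0$ on it, whereas $P_0(0)\ne0$ by (\ref{rec}). If $M$ is odd, the limit has $|P_0(u)|=|\gamma_M|\ne0$, whereas $P_0(0)=0$. So $\cU$ is invertible at the limit, and therefore near it.
\end{proof}

\section{Minimal cubature formulas for the disk and the Gaussian weight}

For a rotation invariant weight function in the plane, M\"oller's lower bound \cite{M} for the number of nodes is $M(M+1)/2$ in degree $2M-2$, and $2M(M+1)$ in degree $4M-1$. In the second case M\"oller also proved that a formula attaining the bound is antipodal, with symmetric weights. So a positive formula attaining either bound is a tight Euclidean design. For the Gaussian weight, formulas of even degree $t\ge6$ on $[t/4]+1$ circles were excluded in \cite{BBHS2}. We can now drop every assumption on the position of the nodes.

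\begin{theorem}
Consider the weight $(1-|z|^2)^\lambda$ on the unit disk, where $\lambda>-1$, or the weight $e^{-|z|^2}$ on $\RR^2$. If $t\ge8$ and $t\not\equiv1\pmod4$, then no cubature formula of degree $t$ with positive weights and nodes in $\RR^2$ attains M\"oller's bound.
\end{theorem}

\begin{proof}
Let $t=2M-2$ with $M\ge5$. Up to a constant factor, the squared norm of the monic multiple of $P_m$ is the minimum of $\int_0^1\rho^{m-1}f(\rho)^2(1-\rho)^\lambda d\rho$ over all $f$ with $f(0)=1$ and $\deg f\le k=[(M-m)/2]$. By the formula for the Jacobi kernel polynomials \cite[\S4.5]{Sz}, this minimum is
\[
\frac{(m-1)!\,m!\,k!\,\Gamma(k+\lambda+1)}{(k+m)!\,\Gamma(k+m+\lambda+1)} .
\]
Taking quotients of consecutive values, we obtain
\begin{equation}\label{Wdisk}
W_m=\frac{\nu_m(\nu_m+\lambda)}{m(m+1)},
\end{equation}
where $\nu_m$ is the one of $(M-m)/2$ and $(M+m+1)/2$ which is an integer. For the Gaussian weight, divide by $\lambda$ and let $\lambda\to\infty$. In all cases $W_m>W_{m+2}$ and $W_1>W_4$. Hence $W_1>W_m$ for all $m\ge3$.

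Suppose that $0$ is not a node. Let $M'$ be the odd one of $M$ and $M+1$. From (\ref{Wdisk}) we compute
\[
(W_3-W_2)(W_5-W_2)-(W_2-W_1)(W_4-W_3)=\pm\frac{M'(M'+2\lambda)(2M+1+2\lambda)}{45},
\]
and for the Gaussian weight we get $\pm4M'/45$. So (\ref{Ly}) fails, and by steps (2) and (3) of Section 4 the pair is periodic with $T\ge3$. But then $W_1=W_{T-2}$ if $T\ge5$, and $W_1=W_{T+1}$ if $T\le4$. Both are impossible.

Suppose that $0$ is a node. Then $M$ is odd, and the other nodes lie on $(M-1)/2$ circles \cite[Proposition 1.7]{BB}. They give $M(M+1)-2$ points on the cylinder, and the functions $E_{m,l}$ with $m\ge2$ form an orthonormal basis there. As in the proof of Theorem \ref{dict}, the matrix $(\sqrt{\pi_i\pi_j}\,h_{i+j})_{2\le i,j\le M}$ is unitary. Since $u$ takes only $M-1$ values, (\ref{hdef}) gives $h_L=0$ for $L\le M+1$. So this matrix is antidiagonal, and $\pi_i\pi_{M+2-i}$ is constant. This gives $W_2=W_{M-1}$, contrary to $W_m>W_{m+2}$.

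Finally, let $t=4M-1$ with $M\ge3$. The variable $u$ is now the square of the one used for degree $4M-2$. So $d_m=W^*_{2m-1}+W^*_{2m}$, where $W^*$ is the sequence (\ref{Wdisk}) of order $2M$. The $d_m$ are distinct, so $H$ is diagonal. Then $H_{13}=0$ gives $h_4=0$, and hence $H_{22}=0$. This contradicts unitarity.
\end{proof}

The restriction $t\ge8$ is needed, since the disk has formulas of degree $6$ with ten nodes \cite{EFP}.

\section{Concluding Remarks}

\begin{itemize}
\item[(1)] For $t\equiv1\pmod4$, the planar designs of the smallest possible size contain the origin and are known \cite{VC,BBHS1}. The antipodal tight designs of such a strength which avoid the origin have one more point, and we have not classified them. For $t=2,3,4,7,11$, Theorem \ref{dict} still applies, with matrices of size at most $3$, but Theorem \ref{main} makes no claim.

\item[(2)] In Example \ref{ell} the sequence $W$ does not depend on $x$. Varying $x$ therefore deforms the design without changing its moments of degree at most $t$. So the minimal formulas of elliptic type for a given integral come in one-parameter families, in addition to the rotations.

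\item[(3)] The numbers (\ref{Well}) are the recurrence coefficients of the difference Lam\'e operator (see \cite{KZ}). It would be interesting to describe the points of the elliptic designs directly in terms of its spectral curve.
\end{itemize}

\end{document}
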